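\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}

\title{Polynomial operator relations and complete Bethe equations for Richardson-Gaudin models of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N\ge3$ commuting Hermitian Richardson-Gaudin charges with arbitrary spins $s_i$, arbitrary on-site terms and arbitrary invertible $3\times3$ coupling matrices. Commutativity forces the off-diagonal couplings to be removable by local rotations and leaves three families of models. In each family the charges, together with at most one further conserved operator, obey explicit relations of degrees $2s_i+1$.

We then prove the converse: the solutions of the resulting Bethe equations are exactly the joint spectrum, subject to an explicit selection rule in two cases. This covers the XYZ models in any magnetic field and Gaudin's elliptic model. Finally, the joint spectrum of an XYZ model in a field is shown to be degenerate at exactly $(2\sum_i s_i)^2$ values of the field, which we locate.
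\end{abstract}

\section{Introduction}

The spectrum of a Richardson-Gaudin (RG) model can often be computed without Bethe roots, from polynomial equations for the eigenvalues of its conserved charges. Such equations were found for XXX and XXZ models, including higher spins \cite{BT,FEG,CDVV}, and were later recognised as operator identities \cite{CDV,Links}. Dimo and Faribault \cite{DF} derived the relations
\begin{equation}\label{DF}
R_i^2=\sum_{j\ne i}C_{ij}R_j+K_i
\end{equation}
directly from $[R_i,R_j]=0$, for spins-1/2 with diagonal couplings.

Their derivation divides by the components of the magnetic field. It therefore misses the elliptic model, as pointed out in \cite{CDDF}, where the models it does cover were parametrised. Skrypnyk had constructed these models for any spin \cite{Sk12}. He subsequently classified diagonal $r$-matrices, generalised the quadratic relations in that language \cite{Sk19}, and developed a modified Bethe ansatz \cite{Sk22}. Projectors on the spin-1/2 eigenstates were obtained in \cite{FD}, on the understanding that the joint spectrum is non-degenerate.

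An operator identity only shows that every eigenvalue is a solution. The converse is a completeness problem. For isotropic models it is well understood \cite{Links,MTV,FFR}, and there are related results for trigonometric ones \cite{IKR}. We know of no such theorem for fully anisotropic models. For the elliptic Gaudin model, completeness was left open by Sklyanin and Takebe \cite{ST}. For the related homogeneous spin-1/2 XYZ chain of even length, a criterion was recently conjectured, and a proof announced, in \cite{JLMT}.

This work removes the restrictions of \cite{DF} on the spins, on the form of the couplings and on the field, and proves completeness. The diagonal families which appear are known \cite{Gaudin,BDP,Sk12}, and we claim no novelty for them or for their spin-1/2 relations. What is new is that they exhaust the general problem at every finite $N\ge3$, and that their equations determine the spectrum exactly for all spins. We borrow from the isotropic theory the description of eigenvalues by differential equations without local monodromy \cite{Frenkel}, and the use of Wronskian-type maps \cite{MTV}.

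Section \ref{models} classifies the commuting charges. Section \ref{relations} derives the operator relations, and section \ref{complete} proves their completeness. Section \ref{degeneracies} treats degeneracies and eigenstates. Section \ref{known} compares the results with known cases. Each theorem is stated at the end of its proof.

\section{The models and their integrability}\label{models}

Let $S_1,\dots,S_N$ be spins of lengths $s_i\ge\frac12$, with $[S_j^\alpha,S_j^\beta]=\ii\epsilon_{\alpha\beta\gamma}S_j^\gamma$. They act on a space $\Hs$ of dimension $D=\prod_i(2s_i+1)$, and we put $J=\sum_is_i$. We consider commuting charges
\begin{equation}\label{charges}
R_i=V_i+\sum_{j\ne i}S_i\cdot\Gamma_{ij}S_j ,\qquad N\ge3,
\end{equation}
where $V_i$ is any Hermitian operator on spin $i$ and the $\Gamma_{ij}$ are any real invertible matrices. Dzyaloshinskii-Moriya terms are thus allowed, and no relation between $\Gamma_{ij}$ and $\Gamma_{ji}$ is assumed. Dot products are bilinear, $u_{ij}=u_i-u_j$, and $\{\alpha,\beta,\gamma\}=\{1,2,3\}$ whenever the three letters occur together.

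\subsection{Three families}

The following families make sense for every $N\ge1$ and for complex parameters. Their commutativity is proved in section \ref{relations}, independently of the classification.

\emph{Type P (pencil).} Take polynomials $f_1,f_2,f_3$ of degree at most one, and set $f=\mathrm{diag}(f_1,f_2,f_3)$ and $p=f_1f_2f_3$. Take distinct points $u_i$ with $p(u_i)\ne0$, and a field $b\in\C^3$. With $c_\alpha=\sqrt{f_\beta}\sqrt{f_\gamma}$ and $T_j^\alpha=c_\alpha(u_j)S_j^\alpha$, define
\begin{equation}\label{P}
R_i=b\cdot T_i+\tfrac12\,T_i\cdot f'T_i+\sum_{j\ne i}\frac{T_i\cdot f(u_i)T_j}{u_{ij}} .
\end{equation}
These are the XYZ models in a field and their XXZ and XXX limits.

\emph{Type A (axial).} In (\ref{P}) take $f_1=f_2=1$ and $b_1=b_2=0$. Replace $b_3$ by the conserved operator $b_0+qS^3_{\rm tot}$, where $S^3_{\rm tot}=\sum_jS_j^3$ and $q\ne0$.

\emph{Type E (elliptic).} Take a lattice $\Lambda$ with Weierstrass functions $\wp,\zeta,\sigma$, and let $w_\alpha(u)=\sqrt{\wp(u)-e_\alpha}=1/u+O(u)$. These functions are odd and obey $w_\gamma'=-w_\alpha w_\beta$. A lattice shift changes the signs of two of them or of none. For points $u_i$ distinct modulo $\Lambda$, define
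\begin{equation}\label{E}
R_i=\sum_{j\ne i}\sum_\alpha w_\alpha(u_{ij})S_i^\alpha S_j^\alpha .
\end{equation}

\subsection{Removing the off-diagonal couplings}

Put $M_{ki}=\Gamma_{ik}^T$. The terms of $[R_i,R_j]$ involving three distinct spins $i,j,k$ cancel exactly when, for all vectors $x,y$,
\begin{equation}\label{YB}
M_{ki}x\times M_{kj}y=M_{kj}(M_{ji}x\times y)+M_{ki}(x\times M_{ij}y).
\end{equation}
Let $G_{ki}=M_{ki}M_{ki}^T/\det M_{ki}$ and $U_{kji}=M_{kj}M_{ji}M_{ki}^{-1}$. Replace $x,y$ by $M_{ki}^{-1}x,M_{kj}^{-1}y$, use $M^{-1}x\times M^{-1}y=M^T(x\times y)/\det M$, and take the dot product with $z$. This gives
\begin{equation}\label{det}
\det(z,x,y)=\det(G_{kj}z,U_{kji}x,y)+\det(G_{ki}z,x,U_{kij}y).
\end{equation}

The choice $x=G_{ki}z$, $y=G_{kj}z$ yields $\det(z,G_{ki}z,G_{kj}z)=0$. In an orthonormal basis where $G_{ki}=\mathrm{diag}(g_1,g_2,g_3)$, the coefficient of $z_\beta^2z_\gamma$ gives $(g_\beta-g_\gamma)(G_{kj})_{\alpha\beta}=0$. As $G_{kj}$ is symmetric, it is diagonal in every such basis unless $G_{ki}$ is scalar. Hence the real algebra $\mathcal D_k$ generated by all the $G_{ki}$ at fixed $k$ is generated by any one of them which is not scalar. It consists of commuting symmetric matrices.

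Next let $z$ be a common eigenvector of $\mathcal D_k$ and put $x=z$ in (\ref{det}). Then $U_{kji}z$ is parallel to $z$. So $U_{kji}$ is scalar on each common eigenspace, that is, $U_{kji}\in\mathcal D_k$.

If some $G_{ji}$ is not scalar, number the spins so that $i,j\ne1$. Otherwise pick any two distinct $i,j\neq1$. By polar decomposition we may rotate each spin $l\ne1$ so that $M_{1l}=\pm(M_{1l}M_{1l}^T)^{1/2}\in\mathcal D_1$. Then $M_{lm}=M_{1l}^{-1}U_{1lm}M_{1m}\in\mathcal D_1$ for $l,m\ne1$, and so $\mathcal D_j\subset\mathcal D_1$. It follows that
\[
M_{j1}=U_{j1i}M_{ji}M_{1i}^{-1}\in\mathcal D_1,\qquad M_{l1}=M_{jl}^{-1}U_{jl1}M_{j1}\in\mathcal D_1\quad(l\ne1,j).
\]
One common rotation now makes every coupling diagonal: $\Gamma_{ij}=\mathrm{diag}(\Gamma^1_{ij},\Gamma^2_{ij},\Gamma^3_{ij})$.

\subsection{Solving the Gaudin equations}

For any ordering $(X,Y,Z)$ of $(\Gamma^1,\Gamma^2,\Gamma^3)$, equation (\ref{YB}) now reads
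\begin{equation}\label{G}
X_{ik}Y_{jk}=X_{ij}Z_{jk}+Y_{ji}Z_{ik}.
\end{equation}
Define a vector $\delta_{ij}=\delta_{ji}$ by $\delta^Z_{ij}=X_{ij}X_{ji}-Y_{ij}Y_{ji}$ for cyclic orderings. We need three consequences of (\ref{G}):
\begin{align}
\delta^Z_{ij}Z_{ik}&=X_{ij}X_{jk}Y_{ik}-Y_{ij}Y_{jk}X_{ik},\label{a}\\
\delta^Z_{ij}Z_{kj}&=-\delta^Z_{ik}Z_{jk},\label{b}\\
\delta_{ij}\times\delta_{ik}&=0.\label{c}
\end{align}
For (\ref{a}), eliminate $Z_{jk}$ between (\ref{G}) and its image under $X\leftrightarrow Y$.

For (\ref{b}), take the instances $X_{ij}Z_{kj}=X_{ik}Y_{kj}+Z_{ki}Y_{ij}$ and $X_{ji}Z_{kj}=Z_{ki}Y_{ji}-Y_{jk}X_{ki}$ of (\ref{G}). Multiply them by $X_{ji}$ and $X_{ij}$ respectively, add, and antisymmetrise in $X,Y$:
\[
2\delta^Z_{ij}Z_{kj}=(X_{ji}X_{ik}Y_{kj}-X_{ki}X_{ij}Y_{jk})-(X\leftrightarrow Y).
\]
The right side is odd under $j\leftrightarrow k$, as required.

For (\ref{c}), write $\sum_\pm$ for the alternating sum over orderings, and set
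\[
\Delta_{jk}={\textstyle\sum_\pm}X_{ij}X_{ji}Y_{ik}Y_{ki}=-\Delta_{kj},\qquad \Theta_{jk}={\textstyle\sum_\pm}X_{ij}X_{jk}Y_{ik}Z_{ki}.
\]
Multiplying (\ref{a}) by $Z_{ki}$ and summing cyclically gives $\Theta_{jk}=-\Delta_{jk}$. Multiplying $X_{ji}Y_{ki}=X_{jk}Z_{ki}+Y_{kj}Z_{ji}$ by $X_{ij}Y_{ik}$ and alternating gives $\Delta_{jk}=\Theta_{jk}-\Theta_{kj}=-2\Delta_{jk}$. Thus $\Delta_{jk}=0$, and each component of $\delta_{ij}\times\delta_{ik}$ equals $\Delta_{jk}$.

By (\ref{b}), each component of $\delta_{ij}$ vanishes for all pairs or for none. The three components sum to zero, so there are three cases.

\emph{All components vanish.} By (\ref{a}), the ratio $\rho_{ij}=X_{ij}/Y_{ij}$ obeys $\rho_{ij}\rho_{jk}=\rho_{ik}$, and also $\rho_{ij}\rho_{ji}=1$. We may therefore write
\[
\Gamma^\alpha_{ij}=\frac{W_iW_j}{h_{ij}}\frac{F_{\alpha i}}{F_{\alpha j}},\qquad W_i=F_{1i}F_{2i}F_{3i},
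\]
with $F_{1i}=1$. For couplings of this form, (\ref{G}) is equivalent to
\begin{equation}\label{affine}
F_{\gamma k}^2=\frac{h_{ik}}{h_{ij}}F_{\gamma j}^2+\frac{h_{jk}}{h_{ji}}F_{\gamma i}^2 .
\end{equation}
Put $u_1=0$ and $u_k=-h_{1k}$. The case $\gamma=1$, $i=1$ gives $h_{jk}=h_{j1}u_{jk}/u_j$. After rescaling $R_2,\dots,R_N$ we have $h_{jk}=u_{jk}$. Then (\ref{affine}) says precisely that $F_{\gamma k}^2=f_\gamma(u_k)$ with $f_\gamma$ affine. These are the couplings of type P. The argument also works for non-zero complex couplings.

In the other two cases, (\ref{c}) shows that all $\delta_{ij}$ are multiples of one vector. Choose $Z$ with $\delta^Z\ne0$, and rescale the charges so that $Z_{k1}=-Z_{1k}$. Then (\ref{b}) gives $\delta_{i1}=\delta_{ik}=\delta_{k1}$, so $\delta_{ij}=\delta$ is constant. By (\ref{b}) again, $\Gamma^\gamma_{ij}=-\Gamma^\gamma_{ji}$ whenever $\delta^\gamma\ne0$.

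\emph{One component vanishes,} say $\delta^3$. Then $\Gamma^1$ and $\Gamma^2$ are antisymmetric, and (\ref{a}) gives $\Gamma^1_{ij}/\Gamma^2_{ij}=\varepsilon_i\varepsilon_j$ with signs $\varepsilon_i$. Rotations by $\pi$ about axis 1 make $\Gamma^1=\Gamma^2$. The equations (\ref{G}) are now invariant under $\Gamma^3_{ij}\to\Gamma^3_{ij}-q$. Choose $q\in\C$, necessarily non-zero, so that
\[
(\Gamma^3_{ij}-q)(\Gamma^3_{ji}-q)=-(\Gamma^1_{ij})^2
\]
for one pair. By (\ref{b}) this holds for all pairs. The shifted couplings are thus non-zero and fall under the first case, with $f_1=f_2=1$. No further rescaling occurs, since $\Gamma^1$ is already antisymmetric. These are the couplings of type A.

\emph{No component vanishes.} All couplings are antisymmetric, and $(\Gamma^\alpha_{ij})^2-(\Gamma^\beta_{ij})^2=e_\beta-e_\alpha$ for distinct constants $e_\alpha$ with sum zero. The functions $w_\alpha$ parametrise this curve, so $\Gamma^\alpha_{k1}=w_\alpha(u_k)$ for some $u_k$. Put $u_1=0$. With $\rho_Z=Z_{j1}/Z_{k1}$, equation (\ref{G}) gives a linear system for $\Gamma_{jk}$:
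\[
X_{jk}-\rho_ZY_{jk}=\rho_XX_{k1}Y_{k1}/Z_{k1}.
\]
Suppose that its solution is not unique, or that $u_{jk}\in\Lambda$. In either case all the $\rho$ are signs, with $\rho_X\rho_Y\rho_Z=1$. But comparing the equation with its image under $X\leftrightarrow Y$ then gives $\rho_Y=-\rho_X\rho_Z$, a contradiction. The couplings $w_\alpha(u_{jk})$ solve (\ref{G}) by the addition theorem \cite{Gaudin}, so they are the unique solution. These are the couplings of type E.

\subsection{On-site terms}

Write $V_i=\mathrm{const}+B_i\cdot S_i+V_i'$, where $V_i'$ contains the spherical tensors of rank at least two. The commutator $[S_i\cdot\Gamma_{ij}S_j,S_j\cdot\Gamma_{ji}S_i]$ is a combination of the operators $\{S_i^\alpha,S_i^\beta\}S_j^\gamma$ and $S_i^\gamma\{S_j^\alpha,S_j^\beta\}$. These have ranks $(2,1)$ and $(1,2)$, and vanish for spins-1/2. The rank $(1,1)$ part of $[R_i,R_j]=0$ is therefore
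\begin{equation}\label{field}
B_i^\gamma\Gamma^\beta_{ji}+B_j^\gamma\Gamma^\alpha_{ij}=0 .
\end{equation}
Thus $B_1^\gamma$ determines all $B_i^\gamma$. Exchanging $\alpha$ and $\beta$ shows that they vanish unless $\delta^\gamma=0$. When $\delta^\gamma=0$, substitution shows that $B_i^\gamma=b_\gamma c_\gamma(u_i)$ is a solution. These are the fields of the three families.

Finally, the difference between two admissible choices of $V_i'$ commutes with $S_j\cdot\Gamma_{ji}S_i$. It then commutes with all $S_i^\alpha$, and so vanishes. Hence $V_i'$ is that of the corresponding family, and we have proved the following.

\begin{theorem}\label{T1}
After a rotation of each spin and a replacement $R_i\to\lambda_iR_i+\mu_i$ with $\lambda_i\neq0$, every commuting family (\ref{charges}) is of type P, A or E.
\end{theorem}

\section{Polynomial operator relations}\label{relations}

On each eigenspace of $S^3_{\rm tot}$, a model of type A coincides with one of type P. It is therefore enough to treat types P and E, for which we set respectively
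\[
L^\alpha(u)=\frac1{c_\alpha(u)}\Big[\frac{b_\alpha}{f_\alpha(u)}+\sum_j\frac{T_j^\alpha}{u-u_j}\Big],\qquad
L^\alpha(u)=\sum_jw_\alpha(u-u_j)S_j^\alpha .
\]
Let $\ell_\alpha=f_\alpha'/f_\alpha$ in type P and $\ell_\alpha=0$ in type E, and let $\ell=\ell_1+\ell_2+\ell_3$. For cyclic $(\alpha,\beta,\gamma)$,
\begin{equation}\label{LL}
\ii[L^\alpha,L^\beta]=(L^\gamma)'+\tfrac12(\ell+\ell_\gamma)L^\gamma .
\end{equation}
In type E this is $w_\gamma'=-w_\alpha w_\beta$. In type P, both sides multiplied by $f_\gamma c_\gamma$ equal $-\sum_jf_\gamma(u_j)T_j^\gamma/(u-u_j)^2$.

Define the generating function
\[
\hat v(u)=L(u)\cdot L(u)-\tau(u),\qquad \tau=\tfrac18\sum_{\alpha<\beta}(\ell_\alpha-\ell_\beta)^2 .
\]
Comparing principal parts gives, in types P and E respectively,
\begin{align}
\hat v(u)&=\frac1{p(u)}\Big[\sum_\alpha\frac{b_\alpha^2}{f_\alpha(u)}+\sum_i\Big(\frac{p(u_i)s_i(s_i+1)}{(u-u_i)^2}+\frac{2R_i}{u-u_i}\Big)\Big]-\tau(u),\label{vP}\\
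\hat v(u)&=H+\sum_i\big[s_i(s_i+1)\wp(u-u_i)+2R_i\,\zeta(u-u_i)\big].\label{vE}
\end{align}
In type E one has $\sum_iR_i=0$, and (\ref{vE}) defines the $u$-independent operator $H$. With $z=u-u_i$, expand
\[
\hat v=s_i(s_i+1)z^{-2}+\sum_{k\ge1}\hat v_{i,k}\,z^{k-2}.
\]
Each $\hat v_{i,k}$ is an explicit affine function of the charges and $H$.

\subsection{Spins-1/2}

Let all $s_i=\frac12$. The charges commute because (\ref{G}) and (\ref{field}) hold. Write $L^\gamma=\mu_\gamma S_i^\gamma/z+\tilde L^\gamma$, where $\tilde L$ omits spin $i$. Here $\mu_\gamma=c_\gamma(u_i)/c_\gamma(u)$ in type P and $\mu_\gamma=zw_\gamma(z)$ in type E. In both cases, with coefficients evaluated at $u_i$,
\[
\mu_\gamma=1+\tfrac12(\ell_\gamma-\ell)z+O(z^2),\qquad \sum_\gamma\mu_\gamma^2=3-2\ell z+(\ell^2+4\tau)z^2+O(z^3).
\]
It follows that
\[
\hat v_{i,1}=2S_i\cdot\tilde L-\tfrac12\ell,\qquad
\hat v_{i,2}=\tfrac14\ell^2+\tilde L\cdot\tilde L+2S_i\cdot\tilde L'+\sum_\gamma(\ell_\gamma-\ell)S_i^\gamma\tilde L^\gamma .
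\]
The product rule for Pauli matrices and (\ref{LL}), applied to $\tilde L$, give
\[
4(S_i\cdot\tilde L)^2=\tilde L\cdot\tilde L+2S_i\cdot\tilde L'+\sum_\gamma(\ell+\ell_\gamma)S_i^\gamma\tilde L^\gamma .
\]
Therefore
\begin{equation}\label{half}
\hat v_{i,1}^{\,2}=\hat v_{i,2}.
\end{equation}
In type E this makes $H$ a polynomial in the charges. So $[\hat v(u),\hat v(u')]=0$ in both types.

\subsection{Arbitrary spins}

Consider the equation $\psi''=\hat v\psi$ for $\psi(u)\in\Hs$, near a point where $\hat v=s(s+1)z^{-2}+\sum_{k\geq1} v_kz^{k-2}$ with commuting $v_k$. The series $\psi=z^{-s}\sum_{n\ge0}a_nz^n$ is a solution when
\begin{equation}\label{rec}
n(n-2s-1)\,a_n=\sum_{k=1}^nv_ka_{n-k}.
\end{equation}
Solve this for $a_1,\dots,a_{2s}$. The right side at $n=2s+1$ then has the form $\mathcal P_s(v_1,\dots,v_{2s+1})a_0$, which defines the polynomial $\mathcal P_s$. For instance,
\[
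\mathcal P_{1/2}=v_2-v_1^2,\qquad \mathcal P_1=v_3-v_1v_2+\tfrac14v_1^3 .
\]
If $v_k$ has weight $k$, then $\mathcal P_s$ is homogeneous of weight $2s+1$. Its coefficient of $v_1^{2s+1}$ is $\prod_{n=1}^{2s}[n(n-2s-1)]^{-1}\ne0$. The singularity is regular, with exponents $-s$ and $s+1$. Hence its monodromy is the scalar $(-1)^{2s}$ exactly when every solution is such a series, that is, when $\mathcal P_s=0$.

We now use fusion. Replace each spin $s_i$ by $2s_i$ spins-1/2 at distinct points inside a small fixed circle around $u_i$. By (\ref{half}), the monodromy around each point is $-1$, so the monodromy along the circle is $(-1)^{2s_i}$. Let the points merge at $u_i$. Since $L$ is linear in the spins, $\hat v$ converges uniformly on the circle to the generating function built from the total spins of the clusters. Both the commutativity and the monodromy survive in the limit. Restricting each cluster to its spin-$s_i$ component gives the second result.

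\begin{theorem}\label{T2}
In each of the three families, and for arbitrary spins, the charges and (in type E) the operator $H$ commute and satisfy
\begin{equation}\label{main}
\mathcal P_{s_i}(\hat v_{i,1},\dots,\hat v_{i,2s_i+1})=0,\qquad i=1,\dots,N .
\end{equation}
In type A, $\hat v$ is given by (\ref{vP}) with $b_3=b_0+qS^3_{\rm tot}$. By theorem \ref{T1}, every commuting family (\ref{charges}) obeys such relations.
\end{theorem}

Replacing $R_i$ and $H$ by numbers $r_i$ and $h$ turns $\hat v$ into a function $v(u)$. We call the scalar version of (\ref{main}), together with $\sum_ir_i=0$ in type E, the \emph{Bethe equations}.

\section{Integrability and completeness}\label{complete}

Let $\mathcal A$ be the quotient of the polynomial ring by the Bethe equations. The multiplicity of an isolated solution is the dimension of the corresponding local factor of $\mathcal A$. The multiplicity of a joint eigenvalue is the dimension of its generalised eigenspace.

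\subsection{Types P and A}

In type P, the $i$-th equation is a non-zero constant times $r_i^{2s_i+1}$, plus terms of lower total degree. The $D$ monomials $\prod_ir_i^{n_i}$ with $0\le n_i\le2s_i$ are therefore a basis of $\mathcal A$, with structure constants polynomial in $b$. The same count was made for Fuchsian equations in \cite{ET}. We now identify $\mathcal A$ with $\Hs$.

Choose $\xi\ne0$ with $\xi\cdot f(u)\xi=0$ for all $u$. This is possible, since it imposes two linear conditions on the three numbers $\xi_\alpha^2$. Both $f(u)\xi$ and $f'\xi$ lie in $\xi^\perp$, so $f(u)\xi\times f'\xi=\kappa\xi$ for a constant $\kappa$. From
\[
[x\cdot T_j,\,y\cdot T_j]=\ii\,\big(f(u_j)(x\times y)\big)\cdot T_j
\]
we see that the $x\cdot T_j$ with $x\in\xi^\perp$ form a Borel subalgebra. Its raising operator is $E_j=(f(u_j)\xi)\cdot T_j$. Fix $\eta$ with $\xi\cdot\eta=1$, and put $Y_j=\eta\cdot T_j$ and $A_j=(f'\xi)\cdot T_j$.

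Let $\Omega$ be the product state annihilated by all $E_j$. The vectors $\prod_jY_j^{n_j}\Omega$ with $0\le n_j\le2s_j$ form a basis of $\Hs$. Let $\mathcal F_n$ be the span of those with $\sum_jn_j\le n$. The Borel subalgebras preserve $\mathcal F_n$, and $E_j$ maps it to $\mathcal F_{n-1}$. Modulo the Borel subalgebra, $[A_j,Y_j]=\ii\kappa Y_j$. Being traceless, $A_j$ is thus triangular with diagonal entries $\ii\kappa(n_j-s_j)$.

Modulo $\xi^\perp\otimes\xi^\perp$, the tensor $f(u_i)$ equals $\eta\otimes f(u_i)\xi+f(u_i)\xi\otimes\eta$, and likewise for $f'$. Moreover $(f(u_i)\xi)\cdot T_j=E_j+u_{ij}A_j$. Dropping from (\ref{P}) the terms which preserve $\mathcal F_n$ therefore leaves
\[
(b\cdot\xi)Y_i+\tfrac12\{Y_i,A_i\}+Y_i\sum_{j\ne i}A_j .
\]
Consequently, as maps from $\mathcal F_n$ to $\mathcal F_{n+1}/\mathcal F_n$,
\begin{equation}\label{tri}
R_i=\big[b\cdot\xi+\ii\kappa(n+\tfrac12-J)\big]\,Y_i .
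\end{equation}
The vectors $\prod_iR_i^{n_i}\Omega$ are thus a basis of $\Hs$, provided that
\begin{equation}\label{nonres}
b\cdot\xi\notin\ii\kappa\,\mathcal M,\qquad \mathcal M=\{-J+\tfrac12,\,-J+\tfrac32,\,\dots,\,J-\tfrac12\}.
\end{equation}
Under this condition, $a\mapsto a(R)\Omega$ is an isomorphism of $\mathcal A$-modules from $\mathcal A$ to $\Hs$. Hence, for all $x$ and $\lambda_i$,
\begin{equation}\label{char}
{\det}_{\Hs}\Big(x-\sum_i\lambda_iR_i\Big)={\det}_{\mathcal A}\Big(x-\sum_i\lambda_ir_i\Big).
\end{equation}
Both sides are polynomial in $b$, so (\ref{char}) holds for every field, zero included. Its linear factors identify solutions with joint eigenvalues, with their multiplicities.

In type A, fix the sector $S^3_{\rm tot}=m$ and consider the type P model with the constant field $b_3=b_0+qm$. In its sector $m'$, summing (\ref{P}) gives $\sum_iR_i=b_3m'+\frac12f_3'm'^2$. Therefore the sum rule
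\begin{equation}\label{sum}
\sum_ir_i=b_3m+\tfrac12f_3'm^2
\end{equation}
selects exactly the sector $m$, unless $2b_3+f_3'(m+m')=0$ for another sector $m'$. This excludes finitely many values of $b_0$, at which the spectrum follows by continuity.

\subsection{Type E with half-odd $J$}

We shall use a long thin torus. Take $\Lambda=\ii\pi\mathbb Z+t\mathbb Z$ with $e_1=\wp(\ii\pi/2)$, and set
\[
u_j=\frac{jt}{N+1},\qquad x_n=\frac{(n+\frac12)t}{N+1}\quad(0\le n\le N).
\]
As $t\to+\infty$, one has $\wp(u)=\frac13+\sum_k\sinh^{-2}(u-kt)+o(1)$, so $e_1\to-\frac23$ and $e_2,e_3\to\frac13$. At the points $x_n-u_j$, the functions $w_2,w_3$ tend to $0$, while $w_1$ tends to $+1$ for $j\le n$ and to $-1$ for $j>n$. Thus $\hat v(x_n)$ tends to an operator which is diagonal in the basis $S_j^1=m_j$, with eigenvalue $\nu_n^2$, where
\begin{equation}\label{nu}
\nu_n=\sum_{j\le n}m_j-\sum_{j>n}m_j,\qquad \nu_n-\nu_{n-1}=2m_n,\qquad \nu_N=-\nu_0 .
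\end{equation}

Let $2J$ be odd. Give $r_i$ weight one and $h$ weight two. The top-weight part of the $i$-th equation is $\mathcal P_{s_i}(2r_i,h,0,\dots,0)$. It is proportional to $\prod_{m=-s_i}^{s_i}(r_i-m\sqrt h)$, by theorem \ref{T2} for a single spin with $f_\alpha=1$, where $R=b\cdot S$ and $h=b\cdot b$. Since $\sum_im_i$ cannot vanish, these top parts and $\sum_ir_i$ have the origin as their only common zero. They are therefore a regular sequence. By the weighted B\'ezout theorem, $\dim\mathcal A$ is the product of the degrees divided by the product of the weights, namely $D/2$. The top parts do not depend on $(\Lambda,u_1,\dots,u_N)$, so $\mathcal A$ has a fixed monomial basis with structure constants holomorphic in these parameters.

Every $\nu_n$ is half-odd, so $\nu_n\not\equiv-\nu_n$ modulo 2. Since $\nu_n\equiv\nu_{n-1}+2s_n$ modulo 2, the numbers $\nu_n^2$ determine $(m_1,\dots,m_N)$ up to a global sign. For large $t$ the joint eigenvalues thus form $D/2$ separate clusters, each of total multiplicity two. There are at most $D/2$ solutions, so each cluster is a single double eigenvalue and a simple solution. This persists on an open set of parameters.

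On that set, the characteristic polynomial of any linear combination of the $R_i$ and $H$ on $\Hs$ is the square of its characteristic polynomial on $\mathcal A$. The parameter space is connected, so the identity holds everywhere.

\subsection{Type E with integer $J$}

For integer $J$ the Bethe equations need a supplement (see section \ref{known}). It is
\begin{equation}\label{star}
\psi''=v\psi\ \text{ has a non-zero solution whose square is $\Lambda$-periodic.}
\end{equation}
This is an algebraic condition on $(r,h)$. Indeed, $\psi\prod_i\sigma(u-u_i)^{s_i}$ must lie in one of four $J$-dimensional spaces of theta functions. On each space, the differential equation is a finite linear system with coefficients affine in $(r,h)$.

\emph{Every eigenvalue satisfies (\ref{star}).} First take $N=2J$ spins-1/2. We use a Gaudin analogue of Baxter's product vectors \cite{Baxter}. Let $a=\sqrt{e_2-e_1}$ and $\chi=\sqrt{w_1+w_2}$, so that $w_1-w_2=a^2/\chi^2$ and $\chi'=-\frac12w_3\chi$. For $\varepsilon=\pm1$, the spinor $\phi_\varepsilon=(\chi,\varepsilon a/\chi)^T$ obeys
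\[
\phi_\varepsilon'=-w_3S^3\phi_\varepsilon,\qquad (w_1S^1+\ii w_2S^2)\phi_\varepsilon=\tfrac12\varepsilon a\,\phi_\varepsilon .
\]
For signs with $\sum_j\varepsilon_j=0$, put $\phi(u)=\bigotimes_j\phi_{\varepsilon_j}(u-u_j)$. Then $\phi'=-L^3\phi$ and $(L^1+\ii L^2)\phi=0$. By (\ref{LL}),
\[
\hat v=(L^3)^2-(L^3)'+(L^1-\ii L^2)(L^1+\ii L^2),
\]
and hence $\phi''=\hat v\phi$.

A lattice shift reversing both $w_1$ and $w_2$ multiplies $\phi_\varepsilon$ by $\pm2\ii S^3$. A shift reversing $w_2$ but not $w_1$ multiplies it by $\pm2S^1$. As $N$ is even, these shifts act on $\phi$, up to sign, by $\prod_j2S_j^3$ and $\prod_j2S_j^1$. These two involutions commute with each other and with $\hat v$. For a joint eigenvalue $v$, choose a left eigenvector $\langle v|$ which is also an eigenvector of both. Then $\psi=\langle v|\phi\rangle$ solves $\psi''=v\psi$ and has a periodic square.

To ensure $\psi\ne0$ for some choice of signs, it suffices that the vectors $\phi(u)$ span $\Hs$. On the thin torus $\phi_\varepsilon\propto(w_1+w_2,\varepsilon a)^T\to(\pm1,\varepsilon)^T$. The limiting directions of the $\phi(x_n)$ are therefore exactly the basis states with $\nu_n=0$. By (\ref{nu}), the integers $\nu_n$ go from $\nu_0$ to $-\nu_0$ in unit steps, so every basis state has $\nu_n=0$ for some $n$. The vectors thus span $\Hs$ for large $t$, and by analyticity for a dense set of parameters.

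At any other parameters, coincident points included, each eigenvalue $v(u)$ is a locally uniform limit, away from the poles, of eigenvalues from this dense set. This follows from continuity of the characteristic polynomial and Montel's theorem. Normalising the initial data of $\psi$ and passing to a subsequence gives (\ref{star}) in the limit. Coincident points cover all higher spins.

\emph{Every solution satisfying (\ref{star}) is an eigenvalue.} Fix $\Lambda$. Let $\mathcal X$ be the set of pairs $x=(Q,g)$ of the following kind. Here $Q$ is an effective divisor of degree $J$ on $\C/\Lambda$. The function $g$ is non-constant and meromorphic on $\C$, has elliptic derivative and poles bounded by $Q$, and is taken modulo $g\to\lambda g+\mu$.

For fixed $Q$, such functions are the combinations of $1$, $u$ and the $J$ translates of $\zeta$ and its derivatives allowed by $Q$. So $\mathcal X$ is a $\mathbb P^J$-bundle over the $J$-th symmetric power of $\C/\Lambda$. In particular it is a connected complex manifold of dimension $2J$. Put
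\[
\Phi(x)=\mathrm{div}\,g'+2Q,\qquad v_x=\sqrt{g'}\,\big(1/\sqrt{g'}\big)'' .
\]
Write $g=\tilde y/y$, where $y$ is a theta function with divisor $Q$. Then $\Phi(x)$ is the zero divisor of the Wronskian $y\tilde y'-y'\tilde y$. It is effective, has degree $2J$, and depends holomorphically on $x$. So does $v_x(u)$, for $u$ outside $\Phi(x)$.

Suppose that $v$ solves the Bethe equations for spins $s_i$ and satisfies (\ref{star}). Take a second solution $\tilde\psi$ and set $g=\tilde\psi/\psi$. The local monodromies are scalar, so $g$ is meromorphic. It has local degree $2s_i+1$ at $u_i$ and is unramified elsewhere, and $g'\propto\psi^{-2}$ is elliptic. If $Q$ is its polar divisor, then $\mathrm{div}\,g'=\sum_i2s_i[u_i]-2Q$, which forces $\deg Q=J$. Thus
\begin{equation}\label{lift}
v=v_x\quad\text{for some $x\in\mathcal X$ with}\quad\Phi(x)=\sum_i2s_i[u_i].
\end{equation}

Let $\hat v_{\Phi(x)}$ be the generating function of $2J$ spins-1/2 placed at the points of $\Phi(x)$. Permuting the points, or shifting one by a period, only conjugates it. The condition
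\[
\det\big(\hat v_{\Phi(x)}(u)-v_x(u)\big)=0\quad\text{for all }u
\]
therefore defines an analytic subset $\mathcal X'\subset\mathcal X$. By simultaneous triangularisation, it says that $v_x$ is a joint eigenvalue. The first half of the proof and (\ref{lift}) show that $\Phi(\mathcal X')$ contains every divisor of $2J$ distinct points. So $\mathcal X'$ has dimension $2J$, and $\mathcal X'=\mathcal X$ by connectedness.

The function $v$ in (\ref{lift}) is consequently an eigenvalue of the model with $2s_i$ spins-1/2 at each $u_i$. That model is a direct sum of models with spins $j_i\le s_i$. The double poles of $v$ force $j_i=s_i$. This completes the proof of the main result.

\begin{theorem}\label{T3}
The following hold for all spins and all admissible parameters.
\begin{enumerate}
\item In type P, the solutions of the Bethe equations are exactly the joint eigenvalues, with the same multiplicities.
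\item In type A, the same holds in each sector $m$ once (\ref{sum}) is imposed. At the finitely many exceptional values of $b_0$ given after (\ref{sum}), the spectrum is instead the limit of these solution sets.
\item In type E with $2J$ odd, the solutions are exactly the joint eigenvalues of $(R_1,\dots,R_N,H)$. Each eigenvalue has twice the multiplicity of the solution.
\item In type E with $2J$ even, the joint eigenvalues are exactly the solutions which satisfy (\ref{star}).
\end{enumerate}
\end{theorem}

\section{Degeneracies and eigenstates}\label{degeneracies}

Consider type P with real $u_i$, $f_\alpha$ and $b$, and with $f_\alpha(u_i)>0$. The charges are then Hermitian. If (\ref{nonres}) holds for some $\xi$, the vector $\Omega$ is cyclic, so the joint spectrum is non-degenerate. For $f_1=f_2$ we may take $\xi=(1,\ii,0)$ and $\kappa=0$. Any non-zero transverse field therefore removes all degeneracies.

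In the fully anisotropic case, the constants $d_\alpha=f_\beta f_\gamma'-f_\gamma f_\beta'$ (cyclic indices) are all non-zero. Since $\sum_\alpha d_\alpha f_\alpha=0$, their signs are not all equal. Label the axes so that $d_2$ has the odd sign, and put
\[
\theta_\alpha=b_\alpha/\sqrt{|d_\beta d_\gamma|},\qquad \xi^\pm=\big(\pm\sqrt{|d_1|},\ \ii\sqrt{|d_2|},\ \sqrt{|d_3|}\big).
\]
For both vectors, $\ii\kappa$ is real of modulus $\sqrt{|d_1d_2d_3|}$. A degeneracy requires (\ref{nonres}) to fail for both, that is,
\begin{equation}\label{diab}
\theta_2=0,\qquad \theta_3+\theta_1\in\mathcal M,\qquad \theta_3-\theta_1\in\mathcal M .
\end{equation}

Conversely, assume (\ref{diab}). By (\ref{tri}), each $\xi^\pm$ gives an invariant subspace $\mathcal F^\pm_{k_\pm}$ with $0\le k_\pm\le2J-1$. The orthogonal projectors $\Pi^\pm$ on these subspaces commute with the charges.

The vector with components $\xi^\pm_\alpha\sqrt{f_\alpha(u_j)}$ has orthogonal real and imaginary parts of equal length. Their cross product defines a unit vector $n_j^\pm$, and $E_j$ is the raising operator for this axis. The axes $n_j^+$ and $n_j^-$ are not collinear. Moreover, $\Pi^\pm$ projects on the eigenvalues at most $k_\pm$ of $\mathcal N^\pm=J-\sum_jn_j^\pm\cdot S_j$.

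Let $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$ be the states with $\mathcal N^+=0$ and $\mathcal N^+=2J$. If the spectrum were non-degenerate, $\Pi^+$ and $\Pi^-$ would commute, and so $\langle{\downarrow}|\Pi^-|{\uparrow}\rangle=0$. However,
\[
\langle{\downarrow}|x^{\mathcal N^-}|{\uparrow}\rangle=C(1-x)^{2J},\qquad C\ne0 .
\]
This is immediate for one spin-1/2, and follows in general by taking tensor products. Hence
\[
\langle{\downarrow}|\Pi^-|{\uparrow}\rangle=C\sum_{k\le k_-}(-1)^k\binom{2J}{k}=C(-1)^{k_-}\binom{2J-1}{k_-}\ne0 .
\]
This contradiction establishes the last theorem.

\begin{theorem}\label{T4}
The joint spectrum of a real, fully anisotropic model of type P is degenerate exactly at the $(2J)^2$ fields (\ref{diab}). At every other field the Bethe equations have $D$ distinct solutions, all real.
\end{theorem}

At these other fields the determinant construction of \cite{FD} extends to all spins. Given a solution $r$, write the $i$-th Bethe polynomial as $\sum_j\mathcal J_{ij}(x)(x_j-r_j)$. By Cramer's rule, $\det\mathcal J(x)$ vanishes at every other solution. At $x=r$ it is the Jacobian, which is non-zero because $r$ is simple. Thus $\det\mathcal J(R)/\det\mathcal J(r)$ is the projector on the eigenstate. It does not annihilate $\Omega$ when $\xi$ satisfies (\ref{nonres}), so $\det\mathcal J(R)\,\Omega$ is the eigenstate itself.

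\section{Known cases}\label{known}

\subsection{Spins-1/2 in a field}

For spins-1/2 of type P, the charges without their constant terms are $\tilde R_i=R_i-p'(u_i)/8$. Relation (\ref{half}) becomes
\[
\tilde R_i^2=\frac{p(u_i)}2\sum_{j\ne i}\frac{\tilde R_j}{u_{ij}}+K_i ,
\]
which is the result of \cite{DF,CDDF}. Conversely, the coefficient of $S_i^\alpha S_j^\alpha$ in (\ref{DF}) requires $C_{ij}\Gamma^\alpha_{ji}=-\frac12\Gamma^\beta_{ij}\Gamma^\gamma_{ij}$, and hence $\delta_{ij}=0$. So (\ref{DF}) holds in type P and in no other type.

In particular it fails for the usual antisymmetric XXZ model, which is of type A with $q=-f_3'/2$. There (\ref{half}) contains the extra operator $(b_0+qS^3_{\rm tot})^2$, in line with the dependence on the magnetisation found in \cite{CDVV}.

\subsection{Elliptic spins-1/2}

Here (\ref{half}) reads
\[
4R_i^2=H+\sum_{j\ne i}\big[2\zeta(u_{ij})R_j+\tfrac34\wp(u_{ij})\big].
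\]
For odd $N$, these equations and $\sum_ir_i=0$ give the whole spectrum and nothing else. For $N=2$ the two equations coincide and leave a curve of solutions. Condition (\ref{star}) therefore cannot be omitted from theorem \ref{T3}.

\subsection{A single spin}

For $N=1$ in type E, $H=-\sum_\alpha e_\alpha(S^\alpha)^2$ is the asymmetric top. Theorem \ref{T3} reduces to its classical relation with the Lam\'e equation. For $N=1$ in type P, the charge is a biaxial spin in a field, and (\ref{diab}) is the lattice of diabolical points of Ke\c{c}ecio\u{g}lu and Garg \cite{KG}. The argument with two tilted axes in section \ref{degeneracies} is a many-body version of the single-spin analyses in \cite{KG,GT}.

\section{Conclusion}

For RG charges with invertible couplings, commutativity alone produces closed polynomial relations, whatever the spins, the anisotropy and the field. These relations determine the spectrum exactly. For XYZ models in a field they also give all the eigenstates, outside an explicit finite set of fields.

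Invertibility and $N\ge3$ are used only in the classification, and some non-degeneracy assumption is unavoidable. On a ring of $N\ge5$ spins-1/2, the charges $R_i=S_i^3(S_{i-1}^3+S_{i+1}^3)$ commute. Their squares $\frac18+\frac12S^3_{i-1}S^3_{i+1}$ are linearly independent modulo $1$ and the $R_j$, so no single extra operator closes the quadratic relations. Two finer points are not settled here: the multiplicities in the elliptic model with integer $J$, and a selection rule in type A which avoids the limit at the exceptional fields.

\begin{thebibliography}{99}
\bibitem{BT} O. Babelon and D. Talalaev, J. Stat. Mech. P06013 (2007).
\bibitem{FEG} A. Faribault, O. El Araby, C. Str\"ater and V. Gritsev, Phys. Rev. B {\bf 83}, 235124 (2011); O. El Araby, V. Gritsev and A. Faribault, Phys. Rev. B {\bf 85}, 115130 (2012).
\bibitem{CDVV} P. W. Claeys, S. De Baerdemacker, M. Van Raemdonck and D. Van Neck, Phys. Rev. B {\bf 91}, 155102 (2015).
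\bibitem{CDV} P. W. Claeys, S. De Baerdemacker and D. Van Neck, Phys. Rev. B {\bf 93}, 220503 (2016).
\bibitem{Links} J. Links, SciPost Phys. {\bf 3}, 007 (2017).
\bibitem{DF} C. Dimo and A. Faribault, J. Phys. A {\bf 51}, 325202 (2018), arXiv:1805.03427.
\bibitem{CDDF} P. W. Claeys, C. Dimo, S. De Baerdemacker and A. Faribault, arXiv:1810.06059.
\bibitem{Sk12} T. Skrypnyk, Nucl. Phys. B {\bf 856}, 552 (2012).
\bibitem{Sk19} T. Skrypnyk, Nucl. Phys. B {\bf 941}, 225 (2019).
\bibitem{Sk22} T. Skrypnyk, SIGMA {\bf 18}, 074 (2022); \emph{Elliptic Gaudin-type model in an external magnetic field and modified algebraic Bethe ansatz}, Nucl. Phys. B (2023).
\bibitem{FD} A. Faribault and C. Dimo, arXiv:1812.06428.
\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, J. Amer. Math. Soc. {\bf 22}, 909 (2009).
\bibitem{FFR} B. Feigin, E. Frenkel and L. Rybnikov, Duke Math. J. {\bf 155}, 337 (2010).
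\bibitem{IKR} A. Ilin, J. Kamnitzer and L. Rybnikov, \emph{Gaudin models and moduli space of flower curves}, preprint (2024).
\bibitem{ST} E. K. Sklyanin and T. Takebe, Phys. Lett. A {\bf 219}, 217 (1996).
\bibitem{JLMT} Y. Jiang, Y.-C. Liu, Y. Miao and Z.-X. Tan, arXiv:2612.10846.
\bibitem{Gaudin} M. Gaudin, J. Physique {\bf 37}, 1087 (1976).
\bibitem{BDP} A. B. Balantekin, T. Dereli and Y. Pehlivan, J. Phys. A {\bf 38}, 5697 (2005).
\bibitem{Frenkel} E. Frenkel, \emph{Gaudin model and opers}, arXiv:math/0407524.
\bibitem{ET} A. Eremenko and V. Tarasov, SIGMA {\bf 14}, 058 (2018).
\bibitem{Baxter} R. J. Baxter, Ann. Phys. {\bf 76}, 1 (1973).
\bibitem{KG} E. Ke\c{c}ecio\u{g}lu and A. Garg, arXiv:cond-mat/0003319.
\bibitem{GT} S. Ghassemi Tabrizi, arXiv:2607.26308.
\end{thebibliography}

\end{document}
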